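# A HOLOGRAPHIC BOUND AND HORIZON ENTROPY FOR ARBITRARY SPINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(2)$ Chern Simons states of an isolated horizon are counted with no restriction on the spins at the punctures or on the level. The spin 1/2 count is shown to be an upper bound for every configuration of the same area, at every level, and no other configuration attains it. The Kaul-Majumdar entropy formula thus becomes a sharp inequality at finite area. The number of states of every configuration is then determined up to absolute constant factors, uniformly in the number of punctures, the spins and the level. It follows that the Gauss constraint lowers the entropy by at least $\frac32\log A-O(1)$ in any ensemble. At large level it lowers it by just this amount whenever the mean total Casimir is of the order of the area.

## 1 Introduction

A black hole of horizon area $A$ carries the entropy $S_{BH}=A/4l_P^2$ [1]. In loop quantum gravity its microstates belong to a Chern Simons theory on an isolated horizon, which is punctured by spin network links [2]. Kaul and Majumdar [3] counted these states as conformal blocks of the $SU(2)_k$ WZW model and found

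$$S=S_{BH}-\tfrac32\log S_{BH}+\text{const}+O(S_{BH}^{-1}).\tag{1}$$

The derivation sets all spins to 1/2 and takes the level to infinity. In the account [4], the choice of spins is supported by a heuristic argument and is acknowledged to be an approximation. Das, Kaul and Majumdar [5] proposed that (1) is an upper bound, but gave no proof covering general spins.

Later work has gone in two directions.

In the first, the allowed spins are kept fixed as the number of punctures grows. Livine and Terno [6] obtained the coefficient $-3/2$ for any common spin. Asymptotics of this type are known for general tensor powers and for walks in alcoves [7].

In the second, the spins are summed over with a prescribed weight [8, 9], also at finite level [10, 11].

Exact alternating sums exist for unequal spins [3, 12], but they do not show how large the answer is. We know of no two-sided estimate uniform in the spins, their number and the level. Three questions therefore remain.

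- Does the spin 1/2 count bound every other configuration, at finite area and level?
- What is the entropy when the spins are unequal, large, or comparable to the level?
- When is the coefficient of the logarithm equal to $-3/2$?

The next section recalls the counting problem. Section 3 answers the first question and Section 4 the second. These results are applied to the third in Section 5, and we close with some open issues. The thermal stability criterion of [4] is not addressed.

## 2 Counting of Chern Simons States

Let $K=k+2$. A *configuration* is a list of $N\ge2$ spins $\frac12\le j_i\le k/2$, with dimensions $d_i=2j_i+1$. Put

$$\chi_d(\theta)=\frac{\sin d\theta}{\sin\theta},\qquad \theta_r=\frac{\pi r}{K},\qquad [d]=\chi_d(\theta_1).$$

We use the probability averages

$$\langle f\rangle_k=\frac2K\sum_{r=1}^{K-1}f(\theta_r)\sin^2\theta_r,\qquad \langle f\rangle_\infty=\frac2\pi\int_0^\pi f(\theta)\sin^2\theta\,d\theta .$$

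The number of states is given by the Verlinde formula [13, 3],

$$\Omega_k=\Big\langle\prod_i\chi_{d_i}\Big\rangle_k,\qquad S=\log\Omega_k .\tag{2}$$

Equivalently, $\Omega_k$ counts walks from the label 1 back to 1 with steps $d_1,\dots,d_N$, taken in any fixed order. A step $d$ may lead from $a$ to $a'$ when

$$|a-a'|<d<a+a',\qquad a+a'+d<2K,\qquad a+a'+d\ \text{odd}.\tag{3}$$

The function $\sin(\pi a/K)$ is an eigenvector of this step with eigenvalue $[d]$.

It follows from (3) that $\Omega_k\le\Omega_\infty$, with equality for $k\ge\sum j_i$. Also, $\Omega_k=0$ unless $\sum j_i$ is an integer and no spin exceeds the sum of the others.

We measure area in units of a spin 1/2 puncture:

$$A=8\pi\gamma l_P^2\sum_i\sqrt{j_i(j_i+1)}=4\sqrt3\,\pi\gamma l_P^2\,p,\qquad p=\sum_i\mu_{d_i},\qquad \mu_d=\sqrt{\tfrac{d^2-1}{3}} .$$

Some elementary bounds on characters will be needed. The product formula for the sine gives, for $0\le\theta<\pi/d$,

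$$\log\frac{\chi_d(\theta)}{d}=-\sum_{n\ge1}c_n(d^{2n}-1)\theta^{2n},\qquad c_n>0,\quad c_1=\tfrac16 .\tag{4}$$

Compare this term by term with the case $d=2$. Together with $|\chi_d|\le1/\sin\theta$, one gets

$$\begin{aligned}
\chi_d/d&\le(\cos\theta)^{\mu_d^2}\le e^{-\mu_d^2\theta^2/2} &&(0\le\theta\le\pi/d),\\
|\chi_d|&\le\lambda_d\equiv1/\sin(\pi/d)\le\sqrt{4/27}\;d &&(\pi/d\le\theta\le\pi/2,\ d\ge3).
\end{aligned}\tag{5}$$

The range $\theta>\pi/2$ follows by reflection.

## 3 The Holographic Bound

For real $P\ge0$ define

$$M_k(P)=\langle|2\cos\theta|^P\rangle_k,\qquad I(P)=2^{-P}M_\infty(P)=\frac{\Gamma(\frac{P+1}2)}{\sqrt\pi\,\Gamma(\frac P2+2)} .$$

For even $P$, $M_k(P)$ is the number of states of $P$ spin 1/2 punctures, and $M_\infty(P)$ is the Catalan number behind (1). Log-convexity of $\Gamma$ gives

$$\frac{\sqrt{8/\pi}}{(P+2)\sqrt{P+1}}\le I(P)<\sqrt{8/\pi}\,P^{-3/2}.\tag{6}$$

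**Theorem 1.** *At every level, every configuration of area $p$ satisfies*

$$\text{(a)}\quad\Omega_k\le M_k(p),\qquad\qquad\text{(b)}\quad\Omega_k\le I(p)\prod_i d_i .$$

*Both inequalities are strict unless all spins are 1/2. For an even number $N$ of spins 1/2, (a) is an equality at every level, and (b) is an equality for $k\ge N/2$.*

Take $\gamma=\log2/\pi\sqrt3$ as in [3], so that $S_{BH}=p\log2$. At large $p$ the expansion of $\log M_\infty(p)$ is the series (1). Since $\Omega_k\le M_\infty(p)$ and $8(\log2)^3/\pi<1$, eq. (6) gives

$$S<S_{BH}-\tfrac32\log S_{BH}.\tag{7}$$

**The bound proposed in [5] thus holds for each configuration, at all areas and levels, with no error term.**

### 3.1 Reduction to one puncture

We use Hölder's inequality as Ball did in his cube slicing theorem [14]. A $U(1)$ inequality related to the one needed here is proved in [15].

Assume $\Omega_k>0$. The function $\sqrt{j(j+1)}$ is increasing and subadditive, and no spin exceeds the sum of the others. Hence $q_i=p/\mu_{d_i}\ge2$. As $\sum1/q_i=1$,

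$$\Omega_k\le\prod_i\langle|\chi_{d_i}|^{q_i}\rangle_k^{1/q_i}.$$

It therefore suffices to show, for $d\ge3$, $q\ge2$ and $P=q\mu_d$, that

$$\langle|\chi_d|^q\rangle_k<M_k(P)\quad(d\le K-1),\qquad\qquad J\equiv\langle|\chi_d/d|^q\rangle_\infty<I(P).\tag{8}$$

For $d=2$ both are equalities.

For $d\ge3$ we have $0.544\,d\le\mu_d\le d/\sqrt3$, $\mu_d\ge\sqrt{8/3}$ and $d<2^{\mu_d}$. The last follows from the case $d=3$ by differentiating in $d$.

The fusion rules give $\langle\chi_d^2\rangle_k=1$ and $\langle\chi_d^4\rangle_k\le d$. By interpolation,

$$\langle|\chi_d|^q\rangle_k\le d^{\,q/2-1}\qquad(2\le q\le4).\tag{9}$$

### 3.2 Infinite level

We first prove the second inequality of (8). For $2\le q\le4$, eq. (9) gives

$$J\,(P+2)\sqrt{P+1}\le3^{(1-q)/2}\Big(\frac q{\sqrt3}+\frac23\Big)\Big(\frac q{\sqrt3}+\frac13\Big)^{1/2}.$$

The right side is below $1.29$ at $q=2$. Its logarithmic derivative for $q\ge2$ is at most $-0.549+0.318+0.195<0$. Since $1.29<\sqrt{8/\pi}$, eq. (6) gives $J<I(P)$.

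For $q\ge4$, split the integral at $\theta=\pi/d$. Using (5), $\sin\theta\le\theta$ and $\langle\chi_d^2\rangle_\infty=1$,

$$J\le\sqrt{8/\pi}\,(q\mu_d^2)^{-3/2}+(4/27)^{q/2-1}d^{-2}.$$

The function $q^{3/2}(4/27)^{q/2-1}$ decreases for $q\ge4$. Hence

$$\sqrt{\pi/8}\,P^{3/2}J\le(8/3)^{-3/4}+\sqrt{\pi/8}\cdot\tfrac{32}{27}\cdot3^{-5/4}<0.48+0.19=0.67 .$$

On the other hand $P>6.5$, so (6) gives $\sqrt{\pi/8}\,P^{3/2}I(P)>0.71$. This proves (b).

### 3.3 Finite level

Suppose first that $3\le d\le K/2$. Then $k\ge4$, and $M_k$ takes the values $1,2,5$ at $P=2,4,6$. Since $\log M_k$ is convex, it lies above the extensions of its chords. Thus

$$M_k(P)\ge\tfrac12\,2^{P/2}\quad(P\ge4),\qquad M_k(P)\ge0.32\,(2.5)^{P/2}\quad(P\le4\text{ or }P\ge6).\tag{10}$$

In particular $M_k(P)\ge0.44\cdot2^{P/2}$ for all $P\ge3$. For $q\le4$, the right side of (9) is at most $2^{P/2}/3$, which settles this range.

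For $q\ge4$ put $f=|\chi_d|$, $g=|2\cos\theta|^{\mu_d}$ and $\lambda=\lambda_d$. By (5), $f\le\max(g,\lambda)$. The function $u^q-\lambda^{q-4}u^4$ is nonpositive on $[0,\lambda]$ and nondecreasing beyond $\lambda$. Therefore

$$f^q-\lambda^{q-4}f^4\le(g^q-\lambda^{q-4}g^4)\,\mathbf 1_{g>\lambda}.$$

Averaging,

$$\langle f^q\rangle_k\le M_k(P)+\lambda^{q-4}\big(d+\lambda^4-M_k(4\mu_d)\big).$$

By (5) and (10), the bracket is at most $d+0.022\,d^4-0.32\,(2.7)^d$. This is negative at $d=3$ and $d=4$. It stays negative for larger $d$ because $(5/4)^4<2.7$.

Finally let $d>K/2$ and $d\ge3$. At the points $\theta_r$ one has $|\chi_d|=|\chi_{K-d}|$, with $K-d<d$. Also $M_k$ is strictly increasing on $[2,\infty)$, because $M_k(P)^{1/P}$ is strictly increasing and equals 1 at $P=2$. So (8) follows from the case just treated if $K-d\ge3$, and directly if $K-d$ is 1 or 2. This proves Theorem 1. ∎

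## 4 Entropy of an Arbitrary Configuration

Formula (2) is unchanged when two dimensions $d_i,d_l$ are replaced by $K-d_i,K-d_l$. Make this replacement as long as some pair has $d_i+d_l>K$, and delete punctures with $d=1$. The process ends, since $\sum d_i$ decreases.

If fewer than three punctures remain, $\Omega_k$ is 0 or 1. Otherwise we reach a *reduced* configuration,

$$d_1\ge d_2\ge\dots\ge d_N\ge2,\qquad d_1+d_2\le K,\qquad N\ge3 .$$

The two largest punctures play a special role. Define

$$x=d_1-d_2,\qquad y=d_1+d_2,\qquad D=\prod_{i\ge3}d_i,\qquad\sigma^2=\sum_{i\ge3}\mu_{d_i}^2\ge1,$$

$$z(s)=\prod_{i\ge3}\frac{\sinh d_is}{\sinh s}=\sum_u w(u)e^{su},\qquad\Lambda=\log z .$$

Call the configuration *admissible* if $\sum j_i$ is an integer and $x\le\sum_{i\ge3}(d_i-1)$. If it is not admissible, $\Omega_k=0$. If it is, let $t\in[0,\infty]$ be the saddle point, $\Lambda'(t)=x$, and put

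$$v=\Lambda''(t),\qquad G=\frac{z(t)e^{-tx}}{\sqrt{1+v}},\qquad B(h)=\min\Big\{1,\ ht+\frac{h^2}{\sigma^2}\Big\}.$$

For $t=\infty$ read $G=B=1$. We write $f\asymp g$ when $f/g$ lies between two positive constants.

**Theorem 2.** *Every reduced admissible configuration satisfies*

$$\Omega_k\asymp\begin{cases}G\;B(d_2)\,B(K-d_1),&\sigma\le K,\\[2pt] K^{-3}\prod_i[d_i],&\sigma>K,\end{cases}\tag{11}$$

*with constants independent of $k$, $N$ and the spins.*

**The entropy of every configuration is thereby known up to a universally bounded term.** Letting $K\to\infty$ gives $\Omega_\infty\asymp G\,B(d_2)$.

The two factors $B$ come from the two walls in (3), and resemble the boundary factors of a Dirichlet heat kernel [16]. As checks, (11) gives $\Omega_k\asymp1$ for three punctures and $\Omega_k\asymp d$ for four equal ones. The exact values are $1$ and $d$.

### 4.1 Saddle point estimates

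The sequence $w$ is a convolution of uniform sequences. It is therefore even, log-concave on its parity class, and nonincreasing in $|u|$.

In (2), write $2\sin d_1\theta\sin d_2\theta=\cos x\theta-\cos y\theta$ and sum over $r$ as in [3]. This gives

$$\Omega_k=\sum_{m\in\mathbb Z}\big[w(x+2mK)-w(y+2mK)\big]=\sum_{m\ge0}\big[(1-T_1)(1-T_2)w\big](x+2mK).\tag{12}$$

Here $T_n$ shifts the argument by $2h_n$, with $h_1=d_2$ and $h_2=K-d_1$.

In the last sum the arguments $x,\ y,\ 2K-y,\ 2K-x,\ 2K+x,\dots$ are nondecreasing, and the signs run $+,-,-,+,+,\dots$. Hence

$$w(x)-2w(y)\le\Omega_k\le w(x).\tag{13}$$

For $t<\infty$, the tilted law $Q(u)=w(u)e^{tu}/z(t)$ is log-concave on $x+2\mathbb Z$, with mean $x$ and variance $v$. We use two bounds from [17], Theorem 1.1 and Proposition 3.1. For a log-concave law on $\mathbb Z$ with variance $V$ and Shannon entropy $H$,

- the largest probability is at most $2/\sqrt{1+4V}$;
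- $e^{2H}\le2\pi e\,(V+\frac1{12})$.

Here $V=v/4$. Jensen's inequality, applied to the piecewise linear extension of $\log Q$, gives $Q(x)\ge e^{-H}$. Thus

$$\frac{0.48}{\sqrt{1+v}}\le Q(x)\le\max Q\le\frac2{\sqrt{1+v}},$$

and consequently

$$w(x)\asymp G,\qquad w(y)\le5e^{-2td_2}w(x).\tag{14}$$

These also hold for $t=\infty$, where $w(x)=1$ and $w(y)=0$.

The law tilted by $s\ge0$ is that of a sum of independent variables $X_i$, $i\ge3$. Each $X_i$ has a density between $e^{-2sd_i}$ and $e^{2sd_i}$ relative to the uniform law on $\{1-d_i,3-d_i,\dots,d_i-1\}$. That uniform law has variance $\mu_{d_i}^2$, so the variance of $X_i$ lies between $e^{\mp2sd_i}\mu_{d_i}^2$. Integrating in $s$,

$$\Lambda'(s)\ge0.43\sum_{i\ge3}\mu_{d_i}^2\min(s,1/d_i).\tag{15}$$

If $td_3\le\kappa$, the same bounds give, with constants depending only on $\kappa$,

$$v\asymp\sigma^2,\qquad x\asymp t\sigma^2,\qquad\log\frac{D}{z(t)e^{-tx}}=\int_0^ts\Lambda''(s)\,ds\asymp t^2\sigma^2 .\tag{16}$$

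Lastly, $[d]\asymp d(K-d)/K$. For $d\le K/2$, the inequality $\cos u\ge1-u^2/2$ gives $[d]\ge d\,(1-\theta_1^2\mu_d^2/2)$, and $\theta_1^2\mu_d^2/2<1/2$. Hence

$$d\,e^{-\pi^2\mu_d^2/K^2}\le[d]\le d .\tag{17}$$

### 4.2 Strong tilt

Suppose $td_2\ge2$. Then (13) and (14) give $\Omega_k\asymp G$, and both factors $B$ equal 1.

By (15), $0.43\,\sigma^2\le xd_2\le(K-2d_2)d_2\le K^2/8$. So $\sigma<K$, and (11) holds.

### 4.3 Two large punctures

Suppose $td_2<2$ and $\sigma\le Ld_2$. In this subsection constants may depend on $L$. By (14) and (16), $w(x)\asymp G\asymp D/\sigma$.

The right side of (11) has the same order. If $\sigma\le K$, this is because $B(K-d_1)\ge B(d_2)\ge\min(1,L^{-2})$. If $\sigma>K$, then $[d_1]\asymp[d_2]\asymp K\asymp\sigma$, and (17) applies to the other punctures.

In view of (13), it remains to show $\Omega_k\ge c\,w(x)$. The main step is the following inequality, valid for even $\ell$ with $0\le\ell\le d_2/2$:

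$$\Omega_k\ge\frac{\ell+1}{2d_2}\,e^{-\pi^2\sigma^2/4d_2^2}\;w(x+\ell).\tag{18}$$

To prove it, note that $\Omega_k$ counts the level $k$ walks from 1, with steps $d_3,\dots,d_N$, that end in the interval $(x,y)$. At infinite level, $w(a-1)-w(a+1)$ walks end at $a$. So exactly $w(x+\ell)$ of them end above $x+\ell$.

Cut each of these infinite level walks when it first exceeds $x+\ell$. The initial segment ends at $x+m$, with $\ell+1\le m<3d_2/2$. It is allowed at level $k$, since each of its steps has $a+a'+d<2x+3d_2<2K$.

Let $R$ be the list of remaining steps. The segment has at most $\prod_Rd_i$ continuations at infinite level.

Now continue it instead by any walk obeying (3) with $K'=2d_2$ in place of $K$, translated upward by $x$. Such a continuation is allowed at level $k$, because $x+K'=y\le K$, and it ends in $(x,y)$. The eigenvector $\sin(\pi a/K')$ and (17) show that the number of these continuations is at least

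$$\sin\frac{\pi m}{K'}\prod_R\frac{\sin(\pi d_i/K')}{\sin(\pi/K')}\ \ge\ \frac{\ell+1}{2d_2}\,e^{-\pi^2\sigma^2/4d_2^2}\prod_Rd_i .$$

Different segments give different walks. Summing over segments proves (18).

If $w(y)\le w(x)/4$, the required lower bound already follows from (13). Otherwise $Q(y)\ge Q(x)/4$. By log-concavity, $Q\ge Q(x)/4$ at all $d_2+1$ lattice points from $x$ to $y$. This forces $d_2\le4/Q(x)\le C\sigma$, so $\sigma\asymp d_2$.

Take $\ell$ to be the largest even integer not exceeding $\min(d_2/2,\ e^{-6}\sigma^2/d_2)$. Then $\ell+1\asymp d_2$. Since $\Lambda''\ge e^{-6}\sigma^2$ on $[0,3/d_2]$, the saddle point belonging to $x+\ell$ is at most $3/d_2$.

Applying (14) and (16) at $x+\ell$ gives $w(x+\ell)\asymp D/\sigma\asymp w(x)$. Now (18) yields $\Omega_k\ge c\,w(x)$.

### 4.4 Many small punctures

Suppose Theorem 2 were false. Then the ratio of the two sides of (11) would tend to $0$ or $\infty$ along some sequence of levels and configurations. By the last two subsections, $td_2<2$ eventually and $\sigma/d_2\to\infty$.

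Pass to a subsequence on which $t\sigma$ and $\sigma/K$ converge in $[0,\infty]$. We show that the ratio in fact stays bounded above and below on a further subsequence.

Let $\phi_s(\theta)=z(s+i\theta)/z(s)$. For $0\le s\le2/d_2$, $|\theta|\le\pi/2$ and $\sigma\ge2d_2$, we claim that

$$|\phi_s(\theta)|\le(1+c\sigma^2\theta^2)^{-2}.\tag{19}$$

Let $\varphi$ be the factor of $\phi_s$ belonging to $X_i$, and let $X_i'$ be an independent copy of $X_i$. The density bound and (5) give

$$1-|\varphi|^2=E\big[1-\cos\theta(X_i-X_i')\big]\ge e^{-8}\big(1-\chi_{d_i}(\theta)^2/d_i^2\big)\ge c\min(1,d_i^2\theta^2).$$

The explicit form of $\varphi$ also gives $|\varphi|\le\cosh2/(d_i|\sin\theta|)$. Together these imply

$$|\varphi|^{-2}\ge1+cd_i^2\theta^2\ge(1+cd_2^2\theta^2)^{d_i^2/d_2^2}.$$

Multiply over $i$. Bernoulli's inequality with exponent $\sigma^2/4d_2^2\ge1$ then gives (19).

**Case 1: $t\sigma\to\infty$.** By (16), $K\ge x\asymp t\sigma^2$. So $\sigma/K\to0$ and $tK\to\infty$.

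Fourier inversion and (19) give, uniformly in the argument,

$$Q\le C/\sigma,\qquad|(1-T_n)Q|\le Ch_n/\sigma^2,\qquad|(1-T_1)(1-T_2)Q|\le Ch_1h_2/\sigma^3 .$$

Put $\alpha_n=e^{-2th_n}$. On $w(u)=z(t)e^{-tu}Q(u)$, the operator $1-T_n$ acts as $(1-\alpha_n)+\alpha_n(1-T_n)$ on the factor $Q$. Since $h_n\alpha_n\le(1-\alpha_n)/2t$,

$$\big[(1-T_1)(1-T_2)w\big](u)=z(t)e^{-tu}(1-\alpha_1)(1-\alpha_2)\big[Q(u)+O(1/t\sigma^2)\big].$$

As $Q(x)\asymp1/\sigma$, the term $m=0$ dominates (12), and

$$\Omega_k\sim w(x)(1-\alpha_1)(1-\alpha_2).$$

For $t\sigma\ge1$ we have $B(h)\asymp\min(1,ht)\asymp1-e^{-2th}$. This gives (11).

For the other two cases, pair $r$ with $K-r$ in (2):

$$\Omega_k=\frac{4D}K\sin(d_1\theta_1)\sin(d_2\theta_1)\,F,\qquad F={\sum_{1\le r\le K/2}}'\chi_r(d_1\theta_1)\,\chi_r(d_2\theta_1)\,\phi_0(\theta_r).\tag{20}$$

The prime gives weight 1/2 to $r=K/2$. Recall that $|\chi_r|\le r$.

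**Case 2: $\sigma/K\to\infty$.** For $2\le d,r\le K/2$ we have

$$|\chi_d(\theta_r)|\le[d]\;r^{-(d^2-1)/K^2}.$$

If $dr<K$, this follows from (4).

If $\rho\equiv dr/K\ge1$, then $|\chi_d(\theta_r)|/[d]\le\sin\theta_1/(\sin\theta_r\sin\theta_d)\le\pi/4\rho$. With $\epsilon=d/K\le1/2$, the bound then follows from

$$\epsilon^2\log r=\epsilon^2\log\rho+\epsilon^2\log(1/\epsilon)\le\log\rho+\frac1{2e}<\log\frac{4\rho}\pi .$$

Relative to the first term, the other terms of $F$ thus total at most $\sum_{r\ge2}r^{2-3\sigma^2/K^2}$, which tends to 0. So $\Omega_k\sim(4/K)\sin^2\theta_1\prod_i[d_i]$, which gives (11).

**Case 3: $t\sigma$ and $\sigma/K$ are bounded.** Now (16) gives $d_1=O(\sigma)$, $G\asymp D/\sigma$ and $B(h)\asymp\min\{1,h(x+h)/\sigma^2\}$. Thus

$$B(d_2)\asymp d_1d_2/\sigma^2,\qquad B(K-d_1)\asymp(K-d_1)/K .$$

For the second relation, both sides are of order 1 if $d_1\le K/2$, while $K\asymp\sigma$ if $d_1>K/2$.

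The right side of (11) is therefore of order $D[d_1][d_2]/\sigma^3$. By (17), this is true for $\sigma>K$ as well. By (20), it suffices to show that $\eta^3F$ has a finite positive limit, where $\eta=\sigma\theta_1$.

Pass to a subsequence on which $\eta\to\eta_0$, $d_1\theta_1\to\alpha$ and $d_1/\sigma\to\delta$. For bounded $\xi=r\eta$ we have $\chi_r(d_2\theta_1)/r\to1$ uniformly. By (4), also $\phi_0(\theta_r)-e^{-\xi^2/2}\to0$ uniformly. By (19), the terms with $\xi>\xi_0$ contribute $O(1/\xi_0)$ to $\eta^3F$. Hence

$$\eta^3F\to\begin{cases}\eta_0^3\sum_{r\ge1}r\,\chi_r(\alpha)\,e^{-r^2\eta_0^2/2},&\eta_0>0,\\[4pt]\displaystyle\int_0^\infty\xi\,\frac{\sin\delta\xi}{\delta}\,e^{-\xi^2/2}d\xi=\sqrt{\pi/2}\;e^{-\delta^2/2},&\eta_0=0.\end{cases}\tag{21}$$

The first limit is a positive multiple of the heat kernel of $SU(2)$, which is strictly positive. The second is evidently positive.

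Every case contradicts the choice of the sequence, and Theorem 2 is proved. ∎

## 5 Logarithmic Corrections

### 5.1 Balanced horizons

Let $\tau^2=\sum_{i\ge1}\mu_{d_i}^2=\frac43\sum_ij_i(j_i+1)$. Call a reduced admissible configuration *balanced* if $x\le\sigma/5$.

Since $d_3\le2\sigma$, eq. (15) then gives $t\le1/2\sigma$. So (16) applies and $G\asymp D/\sigma$. Moreover $\tau^2\asymp\sigma^2+d_1d_2$, and $d_1\le3K/5$ when $\sigma\le K$. Theorem 2 and (17) now yield

$$S=\sum_i\log[d_i]-2\log\min(\tau,K)-\log\min(\sigma,K)+O(1).\tag{22}$$

At fixed level the logarithm disappears, in agreement with [11]. If $d_1/\sigma\to0$ and $\sigma/K\to0$, eqs. (20) and (21) also fix the constant:

$$\Omega_k\sim\sqrt{8/\pi}\;\tau^{-3}\prod_id_i .$$

Now let $k\ge\sum j_i$, which holds whenever $k\ge A/8\pi\gamma l_P^2$. We may then take $K=\infty$, and the correction to $\sum\log d_i$ is $-\log(\sigma\tau^2)+O(1)$.

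This lies between $-3\log A$ and $-\frac32\log A$, up to $O(1)$. The lower end comes from $\sigma\le\tau\le p$, and the upper end from Theorem 1(b).

Every intermediate coefficient occurs, since equal spins $j\asymp A^\nu$ with $0\le\nu\le1$ give $-\frac32(1+\nu)\log A$. For example, the scaling $j\asymp N\asymp\sqrt A$ advocated in [18] gives $-\frac94\log A$.

### 5.2 Arbitrary ensembles

Assign any weights $W\ge0$ to the configurations with integer total spin and area $p\ge p_0$. The weights may encode an area window, a labelling of the punctures, or a Boltzmann factor. The counts with and without the Gauss constraint are

$$\mathcal N=\sum W\,\Omega_k,\qquad\mathcal N_0=\sum W\prod_id_i ,$$

and we assume $\mathcal N_0<\infty$. Theorem 1(b) and (6) give, with no further assumption,

$$\mathcal N\le\sqrt{8/\pi}\;p_0^{-3/2}\,\mathcal N_0 .\tag{23}$$

Suppose in addition that $k\ge\sum j_i$ throughout. Suppose also that the mean of $\tau^2$, with weights $W\prod d_i$, is at most $bp_0$. Then for large $p_0$,

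$$\mathcal N\ge c(b)\,p_0^{-3/2}\,\mathcal N_0 .\tag{24}$$

To see this, note that configurations with $\tau^2\le2bp_0$ carry at least half the weight. For them $d_1=O(\sqrt{p_0})$ and $\sigma^2\ge\sum_{i\ge3}\mu_{d_i}\ge p_0/2$, so they are admissible.

Eq. (15) gives $\Lambda'(s)\ge sp_0/10$ for $s\le1$, whence $t=O(p_0^{-1/2})$. Then (16) and Theorem 2 give $\Omega_k\asymp p_0^{-3/2}\prod d_i$, which proves (24).

**The Gauss constraint thus produces the coefficient $-3/2$ in every such ensemble, whatever its weights.**

### 5.3 Summing over spins

Theorem 1 also shows when the spin 1/2 approximation of [4] is correct for the sum over spins. With $r_d=d\,2^{-\mu_d}$, part (b) reads

$$\Omega_k\le M_\infty(p)\prod_ir_{d_i}.$$

Here $r_2=1$, $r_d<1$ for $d\ge3$, and $\sum_dr_d<\infty$.

Count once each unordered list of spins with area at most $p$. Since $M_\infty(P)\asymp2^P(1+P)^{-3/2}$, the sum over the number of spins 1/2 is dominated by its last terms. The total is therefore at most

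$$C\,M_\infty(p)\prod_{d\ge3}(1-r_d)^{-1}.$$

For $k\ge p/2$, spin 1/2 alone contributes a fixed fraction of $M_\infty(p)$. So (1) is correct up to $O(1)$ for this sum.

For labelled punctures, multinomial factors change the leading coefficient [8], and (7) does not bound the sum. In that case the applicable statements are (23) and (24).

## 6 Questions That Remain Open

- The constants in Theorem 2 are absolute, but the limiting argument of Section 4.4 does not give their values. What are the best ones?
- Does Theorem 1 extend to other gauge groups, with the smallest representation as the extremal one?
- Is there an analogue of Theorem 2 in higher rank, where the walk is confined by several walls?
- As in [4], the states counted here are kinematical. The upper bounds survive any constraint that selects a subspace of them. Whether the lower bounds survive the Hamiltonian constraint is not known.
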